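\documentclass[12pt]{article}
\usepackage{amssymb}

\def\al{\alpha}
\def\be{\beta}
\def\ga{\gamma}
\def\de{\delta}
\def\ep{\varepsilon}
\def\ka{\kappa}
\def\lam{\lambda}
\def\om{\omega}
\def\si{\sigma}
\def\Ga{\Gamma}
\def\la{\langle}
\def\ra{\rangle}
\def\nn{{\mathcal N}}
\def\poset{{\mathbb P}}
\def\emp{\emptyset}
\def\su{\subseteq}
\def\sm{\setminus}
\def\st{\;:\;}
\def\res{\upharpoonright}
\def\cat{{}^\frown}
\def\emb{\trianglelefteq}
\def\nemb{\ntrianglelefteq}
\def\hsi{\widehat{\bf\Sigma}}
\def\hpi{\widehat{\bf\Pi}}
\def\proof{\par\noindent Proof\par\noindent}
\def\qed{\par\noindent QED\par\bigskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{define}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{center}
{\large A Wide Borel Hierarchy}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
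\end{center}

\begin{center} Abstract \end{center}
\begin{quote}
Without the axiom of choice, words in $\si$ and $\de$ name many more
Borel classes than usual: $F_{\si\si}$, $F_{\si\si\de}$,
$G_{\de\de\si}$, and so on. We show that it is consistent with ZF that,
for admissible countable words, one class is included in another only
when the first word is a subsequence of the second. This proves a
conjecture of Miller. We then answer a question of Miller by showing
that the Borel hierarchy can have length $\om_2$ even if its additive
levels are closed under countable unions and its multiplicative levels
under countable intersections. Both results come from a symmetric model
containing Borel sets of prescribed class, most of them Dedekind finite.
\end{quote}

{\small \tableofcontents}

\section{Introduction}

Our base theory is ZF. In this theory a countable union of $F_\si$ sets
need not be $F_\si$, because we may be unable to choose a decomposition
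of each of them. So repeating an operation can produce new sets, and one
may ask which inclusions between the resulting classes are provable.

\begin{define}
\begin{enumerate}
\item A word is a function $f$ from an ordinal $|f|$ into
$\{\si,\de\}$. Concatenation is written as juxtaposition, and $f^*$ is
$f$ with the two letters exchanged. A word is admissible iff
$|f|\geq 2$ and $f(0)\neq f(1)$.
\item $\Ga_\emp$ is the family of clopen subsets of $2^\om$.
The class $\Ga_{f\si}$ consists of the unions, and $\Ga_{f\de}$ of the
intersections, of $\om$-sequences from $\Ga_f$. If $|f|$ is a limit
ordinal, then $\Ga_f=\bigcup_{\al<|f|}\Ga_{f\res\al}$.
\item $f\emb g$ iff there is a strictly increasing $e:|f|\to|g|$ with
$g\circ e=f$.
\end{enumerate}
\end{define}

For example, $\Ga_{\de\si\si\de}=F_{\si\si\de}$. Admissibility removes
the trivial identities $\Ga_{\si\si}=\Ga_\si$ and
$\Ga_{\de\de}=\Ga_\de$. An easy induction shows that $f\emb g$ implies
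$\Ga_f\su\Ga_g$.

These classes were introduced by Miller \cite{longbor}, in the section
on the width of the Borel hierarchy. He conjectured that the converse
implication can hold for all admissible countable words at once.
We prove this.

\begin{theorem}\label{thmwide}
Every countable transitive model $M$ of ZF has a symmetric extension
$\nn$, with the same alephs and cofinalities, in which
$$\Ga_f\su\Ga_g \mbox{ iff } f\emb g$$
for all admissible words $f$ and $g$ of countable length.
\end{theorem}

Thus ZF proves no inclusions except the obvious ones. In $\nn$ the
$2^{n-1}$ admissible words of length $n\geq 2$ give pairwise
incomparable classes. If $M$ satisfies choice, then $\om_1$ is regular
in $\nn$.

The main theorem of \cite{longbor} is that the Borel hierarchy can have
length $\om_2$. The sets which witness this are obtained from finite
sets by iterating countable unions alone. They all fall to the second
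level of the following hierarchy.

\begin{define}
Let $\hsi_0=\hpi_0=\Ga_\emp$. For $\al>0$ let $\hsi_\al$ be the closure
of $\hpi_{<\al}=\bigcup_{\be<\al}\hpi_\be$ under countable unions, and
let $\hpi_\al$ be the closure of $\hsi_{<\al}=\bigcup_{\be<\al}\hsi_\be$
under countable intersections. The length of this hierarchy is the least
$\al$ such that every Borel set is in $\hsi_{<\al}$.
\end{define}

Miller \cite{longbor} asked whether this length can exceed $\om_1$.

\begin{theorem}\label{thmlong}
It is relatively consistent with ZF that the hierarchy $(\hsi_\al)$ has
length $\om_2$. If every aleph has cofinality $\om$ in a countable
transitive model $M$ of ZF, then the length can be made to exceed any
given ordinal of $M$ in a symmetric extension with the same alephs.
\end{theorem}

Gitik \cite{gitik} obtained models in which every aleph has cofinality
$\om$ from strongly compact cardinals. The first assertion needs no
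large cardinals.

Both theorems follow from the next one. Recall that a set is Dedekind
finite iff $\om$ cannot be mapped one-to-one into it.

\begin{theorem}\label{thmmain}
Let $M$ be a countable transitive model of ZF, and let $\Theta$ be an
uncountable aleph of $M$ such that every limit ordinal below $\Theta$
has cofinality $\om$ in $M$. There is a symmetric extension $\nn$ of $M$
with the same alephs and cofinalities such that, for each admissible
$f\in M$ of successor length less than $\Theta$,
$$\nn\models\exists B\su 2^\om\;\;\forall \mbox{ words } g\;\;
(B\in\Ga_g \mbox{ iff } f\emb g).$$
If $f$ begins with $\de\si$ and contains a second $\de$, then $B$ can be
taken Dedekind finite.
\end{theorem}

There is no restriction on the length of $g$. The hypothesis always
holds for $\Theta=\om_1^M$.

Some individual separations were known. Miller \cite{longbor} showed in
ZF that $F_{\si\de}\neq G_{\de\si}$. In the Feferman--Levy model every
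set is $F_{\si\si}$, so there $F_{\si\si}$ is not contained in
$G_{\de\si}$. The lower bounds for the long hierarchies of
\cite{longbor} are obtained from iterations of the meager ideal. They
control the number of operations needed to build a set, while for
Theorem \ref{thmwide} we must control their exact order. We know of no
earlier solution to either problem.

Our starting point is Miller's construction \cite{ded} of an infinite
Dedekind finite $F_{\si\de}$ set. He covers a set $D$ by generic $F_\si$
sets using almost-disjoint forcing. A real outside $D$ which has a
symmetric name escapes the covering sets beyond its support, so their
intersection is exactly $D$. Lemma \ref{keylem} below is our version of
this idea. It lets us give one Borel set infinitely many independent
generic decompositions, none of them canonical.

We borrow from other sources as well. The labels in our forcing, and the
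form of the lower bound argument, are modelled on Miller's $\al$-forcing
\cite{length} and Steel's tagged trees \cite{steel}. Lemma
\ref{contlem} is an analogue of the continuity lemma of Halpern and
L\'evy \cite{hl}. For symmetric extensions see Jech \cite{jech}, and for
forcing over models of ZF see \cite{longbor}.

\begin{remark}
The second $\de$ in Theorem \ref{thmmain} is needed. A closed set is
countable or contains a perfect set (see \cite{ded}), and a countable
union of finite sets of reals is countable. By induction, every Dedekind
finite set in $\Ga_{\de\si\si\cdots}$ is finite.
\end{remark}

\section{Proof of Theorem \ref{thmwide}}

Theorem \ref{thmmain} applies to words $f$ in the ground model, so we
have to deal with the new ones.

\begin{lemma}\label{greedy}
If $|f|$ is a limit ordinal and $f\res\al\emb g$ for all $\al<|f|$, then
$f\emb g$. The relation $\emb$ is absolute for transitive models of ZF.
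\end{lemma}
\proof
For as long as possible, let $e(\xi)$ be the least position of $g$ which
carries the letter $f(\xi)$ and exceeds $e(\eta)$ for all $\eta<\xi$. If
$e'$ witnesses $f\res\al\emb g$, then by induction $e(\xi)$ is defined
and at most $e'(\xi)$ for all $\xi<\al$. So $f\res\al\emb g$ iff $e$ is
defined on all of $\al$. Both assertions follow.
\qed

Write $f\equiv g$ iff $f\emb g$ and $g\emb f$. Nash-Williams \cite{nw}
proved in ZFC that the transfinite sequences with finite range over a
well-quasi-order are well-quasi-ordered by embedding. In particular,
every set of words has a finite subset such that each word of the set is
$\emb$-above a word of the subset. The following counting argument is of
a standard kind, compare Laver \cite{laver}.

\begin{lemma}\label{count}
(ZFC) For each $\al<\om_1$ the words of length $\al$ fall into countably
many $\equiv$-classes.
\end{lemma}
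\proof
Use induction on $\al$. A word of successor length is determined up to
$\equiv$ by its last letter and the class of the remaining part.

Let $\al$ be a limit. For $f$ of length $\al$ put
$$O(f)=\{u\st |u|<\al \mbox{ and } u\nemb f\}.$$
This set is closed upward among the words of length less than $\al$, so
it is determined by finitely many of their countably many classes. Hence
there are only countably many sets $O(f)$. If $|f|=|f'|=\al$ and
$O(f)=O(f')$, then the proper initial segments of each word embed in the
other, and $f\equiv f'$ by Lemma \ref{greedy}.
\qed

Take $\nn$ from Theorem \ref{thmmain} with $\Theta=\om_1^M$. Suppose
that $f,g\in\nn$ are admissible, countable in $\nn$, and $f\nemb g$. We
want a set in $\Ga_f\sm\Ga_g$. By Lemma \ref{greedy} we may replace $f$
by an admissible initial segment and assume that $\al=|f|$ is a
successor. Since $\om_1^\nn=\om_1^M$, some real $r\in M$ codes a
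well-ordering of type $\al$.

Apply Lemma \ref{count} in $L[r]\su M$ to get admissible words
$(u_n:n<\om)$ of length $\al$ such that
\begin{quote}
every admissible word of length $\al$ is equivalent to some $u_n$.
\end{quote}
When words of length $\al$ are coded by reals using $r$, this is a
$\Pi^1_2$ statement about a real of $L[r]$. By Shoenfield's absoluteness
theorem (\cite{jechst}, Theorem 25.20) it holds in $\nn$. So
$f\equiv u_n$ for some $n$. Then $\Ga_{u_n}=\Ga_f$ and $u_n\nemb g$, and
Theorem \ref{thmmain} applied to $u_n\in M$ gives the required set.
\qed

\section{Proof of Theorem \ref{thmlong}}

Let $M$, $\Theta$ and $\nn$ be as in Theorem \ref{thmmain}, and work in
$\nn$. We first show that the length is at least $\Theta$.

Let $\ka$ be an aleph which cannot be mapped one-to-one into
${\mathcal P}({\mathcal P}(2^\om))$. For any word $g$, the increasing
sequence $(\Ga_{g\si^\be}:\be<\ka)$ has two equal consecutive terms and
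is constant from there on. So $\Ga_{g\si^\ka}$ is closed under countable
unions. Likewise $\Ga_{g\de^\ka}$ is closed under countable
intersections. Let $g_\al=(\si^\ka\de^\ka)^\al$ be the concatenation of
$\al$ copies of the block $\si^\ka\de^\ka$. By induction on $\al$,
$$\hsi_{<\al}\cup\hpi_{<\al}\su\Ga_{g_\al}.$$

For $\al<\Theta$ let $f=(\de\si)^{\al+1}$. This is an admissible word in
$M$ of successor length less than $\Theta$. Any two $\de$'s of $f$ have
a $\si$ between them, so an embedding of $f$ into $g_\al$ would send
them into different blocks. This would give a strictly increasing map
from $\al+1$ into $\al$. Hence $f\nemb g_\al$, and Theorem \ref{thmmain}
gives a Borel set which is not in $\hsi_{<\al}$.

If every aleph of $M$ has cofinality $\om$, then $\Theta$ can be any
uncountable aleph of $M$. This proves the second assertion.

For the first, let $M$ be the Feferman--Levy model. In it $\om_1$ has
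cofinality $\om$ and $\om_2$ is regular (see \cite{longbor}), so we may
take $\Theta=\om_2^M$. This ordinal is $\om_2^\nn$ and remains regular.
Therefore $\hsi_{<\om_2}$ is closed under countable unions and
intersections in $\nn$, and the length is exactly $\om_2$.
\qed

\section{Proof of Theorem \ref{thmmain}}

The class $\Ga_{f^*}$ consists of the complements of the sets in
$\Ga_f$, and $f\emb g$ iff $f^*\emb g^*$. So we need only consider words
$f$ beginning with $\de\si$. We work in $M$ until the generic filter is
chosen, and begin with a forest whose nodes will index Borel sets.

\begin{define}
\begin{enumerate}
\item A shape is a word of successor length less than $\Theta$ which
begins with $\de\si$. It is high iff it contains a second $\de$, and low
otherwise.
\item $\lam_\ga$ is the word of length $\ga+1$ whose first letter is
$\de$ and whose other letters are $\si$. So each low shape is $\lam_\be$
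for some $\be\geq 1$.
\item Let $f$ be a high shape, and let $u$ be $f$ without its last
letter. A ladder for $f$ is a sequence of shapes $u_0\su u_1\su\cdots$
with union $u$, all of which are high if $u$ contains a second $\de$.
\end{enumerate}
\end{define}

Every high shape has a ladder. If $|u|$ is a successor, take $u_n=u$,
and otherwise use the hypothesis on $\Theta$. The terms of a ladder are
either all high or all low. They are high if $f$ ends in $\si$.

\begin{define}
We define nodes $s$, their types $\tau(s)$, their order, and their fans.
\begin{enumerate}
\item For each shape $f$ and $i<\om$, the sequence $\la(f,i)\ra$ is a
trunk node of type $f$, called a root.
\item A high node is a trunk node of high type. If $s$ is a high node,
$a=(u_n:n<\om)$ is a ladder for $\tau(s)$, and $i,n<\om$, then
$s\cat(a,i,n)$ is a trunk node of type $u_n$. Each sequence
$(s\cat(a,i,n):n<\om)$ is a fan of $s$. For trunk nodes, $s<s'$ iff $s$
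properly extends $s'$.
\item Let $b$ be a trunk node of low type $\lam_\be$. A ball of $b$ is a
triple $(b,\ga,y)$, where $\ga\leq\be$ and $y:[\ga,\be)\to\om$ has
finitely many nonzero values. It has rank $\ga$ and type $\lam_\ga$. Put
$$(b,\ga,y)<(b,\ga',y') \mbox{ iff } \ga<\ga' \mbox{ and } y'\su y.$$
The unique ball of rank $\be$ is identified with $b$, and the order is
extended by transitivity. Balls of rank $0$ are called atoms.
\item A fan of a ball $s$ of rank $\ga+1$ is a one-to-one enumeration
$(c_n:n<\om)$ of the balls of rank $\ga$ below $s$. A fan of a ball $s$
of limit rank $\ga$ is a chain $c_0<c_1<\cdots$ of balls below $s$ whose
ranks are cofinal in $\ga$.
\end{enumerate}
The nodes are the trunk nodes and the balls. Fans of balls of limit rank
are called vertical, and all other fans horizontal.
\end{define}

The following facts are immediate from the definition. The second one
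uses that the functions $y$ have finitely many nonzero values.
\begin{itemize}
\item[(N1)] The nodes above a given node form a well-ordered chain
containing finitely many trunk nodes. If $s\leq s'$, then
$\tau(s)\su\tau(s')$.
\item[(N2)] If $s$ is a ball of limit rank, then any finitely many nodes
below $s$ have a common upper bound strictly below $s$. Hence they lie
below all late enough members of any given fan of $s$.
\item[(N3)] Every node other than an atom has a fan. If $(c_n)$ is a fan
of $s$, then the union of any infinitely many of the words $\tau(c_n)$
is $\tau(s)$ without its last letter. If the fan is horizontal, then the
$c_n$ are pairwise incomparable and $s$ is the least node strictly above
each of them.
\end{itemize}

Next we set up notation for statements about a point. The pair $(s,1)$
will say that the point belongs to the set indexed by $s$, and $(s,0)$
that it does not.

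\begin{define}
A literal at a node $s$ is a pair $(s,\ep)$ with $\ep\in\{0,1\}$. Its
negation is $\neg(s,\ep)=(s,1-\ep)$. The type of $(s,1)$ is $\tau(s)$
and the type of $(s,0)$ is $\tau(s)^*$. A literal is a $\si$-literal or
a $\de$-literal according to the last letter of its type.

Implication $\mu\to\nu$ between literals holds in the following cases:
\begin{enumerate}
\item $\mu\to\mu$;
\item $(s,\ep)\to(s',\ep)$ if $s<s'$ and $(w,\ep)$ is a $\si$-literal
whenever $s<w\leq s'$;
\item $(s',\ep)\to(s,\ep)$ if $s<s'$ and $(w,\ep)$ is a $\de$-literal
whenever $s<w\leq s'$.
\end{enumerate}
A set of literals implies $\nu$ iff one of its members does, and refutes
$\nu$ iff it implies $\neg\nu$. It is consistent iff it refutes none of
its members.
\end{define}

No literal is both a $\si$-literal and a $\de$-literal, and every ball
of positive rank has a type ending in $\si$. This gives:
\begin{itemize}
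\item[(L1)] If $\mu\to(s,\ep)\to\nu$, then $\mu$ and $\nu$ are not both
at nodes strictly above $s$, nor both at nodes strictly below $s$.
\item[(L2)] Implication is transitive, and $\mu\to\nu$ iff
$\neg\nu\to\neg\mu$. An implication between two nodes passes through the
corresponding literal at each node between them.
\item[(L3)] For an atom $z$, the literal $(z,1)$ is implied only by
itself.
\end{itemize}
In particular, a consistent set never implies and refutes the same
literal. It stays consistent when we add a literal it does not refute.

\begin{define}
An automorphism is a permutation $\pi$ of the nodes such that $\pi$ and
$\pi^{-1}$ preserve order, types and fans.

A set $S$ of nodes is a support iff there is a finite set $\Phi$ of fans
such that
\begin{enumerate}
\item $S$ is the set of nodes which are $\geq$ some member of a fan in
$\Phi$, and
\item every trunk node in $S$, other than a root, is a member of a fan
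in $\Phi$.
\end{enumerate}
For $s\notin S$ the gate of $s$ is the least node of $S$ above $s$, or
$\infty$ if there is none.
\end{define}

Supports are closed upward. Every node and every fan is contained in a
support. Finite unions of supports, and their images under
automorphisms, are supports.

We will use three kinds of automorphisms. One may permute the index $i$
in the roots $\la(f,i)\ra$ for a fixed $f$. One may permute the index
$i$ in the nodes $s\cat(a,i,n)$ for fixed $s$ and $a$. Finally, one may
permute the values of $y(\ga)$ in the balls below a fixed ball of rank
$\ga+1$. In each case the nodes further down are carried along.

\begin{lemma}\label{movelem}
Let $S$ be a support and $D$ a finite set of nodes disjoint from $S$.
There is an automorphism $\pi$ fixing $S$ pointwise such that no node of
$\pi(D)$ is comparable with a node of $D$.
\end{lemma}
\proof
Let $\Phi$ witness that $S$ is a support. Let $C_v$ be the set of nodes
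outside $S$ with gate $v$. Comparable nodes outside $S$ have the same
gate. So it is enough to treat a nonempty $D\su C_v$ by an automorphism
which moves only nodes of $C_v$. The general case follows by composing
finitely many of these.

Suppose $v=\infty$. Only finitely many roots are in $S$. Keep these
fixed, and send the roots above nodes of $D$ to roots which are not
above any node of $D$.

Suppose $v$ is a high node. By clause 2 in the definition of support,
$C_v$ consists of the nodes at or below the members of those fans of $v$
which are not in $\Phi$. For each ladder $a$ these include all but
finitely many of the fans $(v\cat(a,i,n):n<\om)$. Permute the index $i$
as in the first case.

Suppose $v$ is a ball of rank $\ga+1$. No fan of $v$ is in $\Phi$, since
$C_v\neq\emp$. Any other fan in $\Phi$ puts into $S$ at most one ball of
rank $\ga$ below $v$. So all but finitely many of these balls are in
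$C_v$, and again we permute them as in the first case.

Suppose $v$ is a ball of limit rank. No node strictly below $v$ is in
$S$, for by (N2) a node of $D$ would then have its gate strictly below
$v$. Choose $c<v$ above all of $D$, and let $c^+<v$ be the ball
immediately above $c$. Exchange $c$ with another ball of the same rank
below $c^+$.
\qed

\begin{define}
A condition $p\in\poset$ consists of
\begin{enumerate}
\item a finite set $I_p\su\om$,
\item for each $i\in I_p$, a string $t^p_i\in 2^{<\om}$ and a finite
consistent set $\ell^p_i$ of literals, and
\item a finite set $R^p$ of pairs $(z,t)$, with $z$ an atom and
$t\in 2^{<\om}$,
\end{enumerate}
subject to the requirement
\begin{itemize}
\item[$(*)$] if $(z,1)\in\ell^p_i$ and $(z,t)\in R^p$, then $t$ and
$t^p_i$ are incompatible.
\end{itemize}
Put $q\leq p$ iff $I_p\su I_q$, $R^p\su R^q$, and $t^p_i\su t^q_i$ and
$\ell^p_i\su\ell^q_i$ for all $i\in I_p$.
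\end{define}

Requirement $(*)$ is the restraint of almost-disjoint sets forcing. It
promises that the $i$th generic real lies in the closed set attached to
$z$.

Let $p\res S$ be the result of deleting from $p$ all literals and all
pairs at nodes outside $S$. If the strings of $p$ and $q$ are comparable
at their common indices, let $p\cup q$ be the coordinatewise union, in
which the longer string is kept. This may fail to be a condition.

\begin{lemma}\label{amal}
Let $S$ be a support and $p,q\in\poset$. If $(p\res S)\cup q$ and
$p\cup(q\res S)$ are conditions, then $\pi(p)$ is compatible with $q$
for some automorphism $\pi$ fixing $S$ pointwise.
\end{lemma}
\proof
Apply Lemma \ref{movelem} to the set of nodes outside $S$ mentioned in
$p$ or $q$. We check that $\pi(p)\cup q$ is a condition. Its strings are
those of the two given unions. A failure of consistency or of $(*)$
would involve one item (a literal or a pair) from $\pi(p)$ and one from
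$q$, at comparable nodes. By the choice of $\pi$, one of the two nodes
is in $S$. If it is the first, the same failure occurs in
$(p\res S)\cup q$. If it is the second, applying $\pi^{-1}$ gives a
failure in $p\cup(q\res S)$.
\qed

Let ${\mathcal G}$ be the group of pairs $(\pi,\rho)$, with $\pi$ an
automorphism and $\rho$ a permutation of $\om$. It acts on $\poset$,
with $\pi$ acting on the nodes and $\rho$ on the indices in $I_p$. For a
support $S$ and a finite $F\su\om$, let $H(S,F)$ be the subgroup fixing
$S$ and $F$ pointwise. These subgroups generate a normal filter. Let $G$
be $\poset$-generic over $M$, and let $\nn\su M[G]$ be the corresponding
symmetric model. Put
$$x_i=\bigcup_{p\in G}t^p_i,\qquad L_i=\bigcup_{p\in G}\ell^p_i,\qquad
R_z=\{t\st\exists p\in G\;\;(z,t)\in R^p\},$$
$$X=\{x_i\st i<\om\},\qquad
K_z=\{y\in 2^\om\cap\nn\st\forall k\;\;y\res k\notin R_z\}.$$
For a string $t$ and a finite set $\ell$ of literals let
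$$U(t,\ell)=\{x_i\st t\su x_i\mbox{ and }\ell\su L_i\}.$$
As usual $[t]$ is the set of reals extending $t$.

\begin{lemma}\label{genlem}
\begin{enumerate}
\item[(a)] The $x_i$ are distinct elements of $2^\om$. Each $L_i$ is
consistent and contains $\mu$ or $\neg\mu$ for every literal $\mu$.
Hence it is closed under implication.
\item[(b)] If $(c_n)$ is a fan of $s$ and $(s,\ep)$ is a $\si$-literal,
then $(s,\ep)\in L_i$ iff $(c_n,\ep)\in L_i$ for some $n$.
\item[(c)] For an atom $z$, $x_i\in K_z$ iff $(z,1)\in L_i$.
\item[(d)] Suppose that $\ell$ is finite and consistent, and that some
$y\in[t]$ lies in $K_z$ for every atom $z$ with $(z,1)\in\ell$. Then
$U(t,\ell)$ is infinite.
\end{enumerate}
\end{lemma}
\proof
(a) Strings can be lengthened freely. To decide a node $s$ at the index
$i$, add $(s,0)$ to $\ell^p_i$ unless it is refuted, and otherwise add
$(s,1)$. By (L3) this preserves $(*)$.

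(b) Each $(c_n,\ep)$ implies $(s,\ep)$. Conversely, suppose
$(s,\ep)\in\ell^p_i$. If the fan is horizontal, choose $n$ such that $p$
mentions no node $\leq c_n$. If it is vertical, choose $n>0$ such that
every node $<s$ mentioned in $p$ is $<c_n$. In that case $\ep=1$, and
$(c_n,0)$ is not implied by a literal at a lower node. In either case, a
member of $\ell^p_i$ implying $(c_n,1-\ep)$ would be at a node $\geq s$.
It would then imply $(s,1-\ep)$, which is impossible. So $(c_n,\ep)$ can
be added to $\ell^p_i$, and $(*)$ holds since $p$ does not mention
$c_n$.

(c) If $(z,1)\in L_i$, use $(*)$. If $(z,0)\in\ell^p_i$, lengthen the
strings of $p$ so that they are pairwise incompatible, and add $(z,t)$
to $R^p$, where $t$ is the new string at $i$.

(d) Given $p\in\poset$, consider the finitely many $t'$ such that
$(z,t')\in R^p$ for some $z$ with $(z,1)\in\ell$. If the sets $[t']$ do
not cover $[t]$, some extension of $t$ is incompatible with all these
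$t'$. We can then add this string, with the literals $\ell$, at an
arbitrarily large new index. No $p\in G$ gives a cover, because of $y$.
So (d) follows by genericity.
\qed

\begin{define}
For a ball $s$ let $B_s=\bigcup\{K_z\st z\leq s\mbox{ is an atom}\}$.
For a high node $s$ let $B_s=\{x_i\st (s,1)\in L_i\}$.
\end{define}

If $(c_n)$ is a fan of a ball $s$, then $B_s=\bigcup_n B_{c_n}$. So by
Lemma \ref{genlem} and induction on rank, for every node $s$,
\begin{equation}\label{trace}
x_i\in B_s \mbox{ iff } (s,1)\in L_i.
\end{equation}

The pair $(\pi,\rho)$ sends the canonical names of $x_i$ and $R_z$ to
those of $x_{\rho(i)}$ and $R_{\pi(z)}$, and it fixes the name of $X$.
It sends the name of $\{R_z\st z\leq s\}$ for a ball $s$, and the name
of $B_s$ for a high node $s$, to the corresponding name for $\pi(s)$.
All these names are therefore hereditarily symmetric. Since every fan is
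contained in a support, for each fan $(c_n)$ the sequence
$(B_{c_n}:n<\om)$ is in $\nn$.

The next lemma adapts the key lemma of \cite{ded}.

\begin{lemma}\label{keylem}
Suppose that $y\in 2^\om\sm X$ has a hereditarily symmetric name
$\dot y$ fixed by $H(S,F)$. Then $y\notin K_z$ for every atom
$z\notin S$.
\end{lemma}
\proof
Otherwise some $p\in G$ forces that $\dot y$ is a real outside $\dot X$
with no initial segment in $\dot R_z$. Choose $p_1\leq p$ and a string
$t$ such that $p_1$ forces $t\su\dot y$, and $t$ is incompatible with
$t^{p_1}_i$ for every $i\in I_p$. Obtain $q$ from $p$ by lengthening
each $t^p_i$ to $t^{p_1}_i$ and adding $(z,t)$ to $R^p$. Then $q$ is a
condition extending $p$, so it forces $t\not\su\dot y$.

Since $z\notin S$, we have $p_1\cup(q\res S)=p_1$. Also
$(p_1\res S)\cup q$ is a condition: all its items except $(z,t)$ belong
to $p_1$, and its literals at $z$ all come from $p$. By Lemma
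\ref{amal}, some $\pi$ fixing $\dot y$ makes $\pi(p_1)$ compatible with
$q$. But $\pi(p_1)$ forces $t\su\dot y$, a contradiction.
\qed

\begin{lemma}\label{upper}
For every node $s$, $\nn\models B_s\in\Ga_{\tau(s)}$.
\end{lemma}
\proof
Use induction on $|\tau(s)|$. For an atom, $B_s$ is closed and so is in
$\Ga_\de$. For any other node fix a fan $(c_n)$. By (N3), it is enough
to show that $B_s$ is the union or the intersection of the $B_{c_n}$,
according as $\tau(s)$ ends in $\si$ or in $\de$. We know this for
balls, so let $s$ be high.

If $\tau(s)$ ends in $\si$, the $c_n$ are high, and
$B_s=\bigcup_n B_{c_n}$ by Lemma \ref{genlem}(b). If it ends in $\de$,
the same lemma applied to $(s,0)$, together with (\ref{trace}), gives
$$B_s=X\cap\bigcap_{n<\om}B_{c_n}.$$
If the $c_n$ are high, $X$ can be omitted. Suppose they are low, and let
$y\in\nn$ be a real outside $X$ with a name fixed by $H(S,F)$. The atoms
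of $S$ belong to finitely many fans, so they lie below finitely many low
trunk nodes. Hence some $c_n$ has no atom of $S$ below it. By Lemma
\ref{keylem}, $y\notin B_{c_n}$. So $X$ can be omitted in this case too.
\qed

We turn to lower bounds. Write $A\su^*A'$ iff $A\sm A'$ is finite.

\begin{lemma}\label{contlem}
Let $(A_n:n<\om)\in\nn$ be a sequence of subsets of $2^\om$ with a
hereditarily symmetric name fixed by $H(S,F)$. If $i\notin F$ and
$x_i\in A_n$, then there are a string $t$ and a finite set $m$ of
literals at nodes of $S$ such that
$$x_i\in U(t,m)\su^*A_n.$$
\end{lemma}
\proof
Let $p\in G$ force $\dot x_i\in\dot A_n$, with $i\in I_p$. Extending
$p$, we may assume that whenever $\ell^p_i$ has a literal at a node
outside $S$ with gate $v\neq\infty$, it also has a literal at $v$. Let
$t=t^p_i$, and let $m$ be the part of $\ell^p_i$ at nodes of $S$.

Suppose that $x_j\in U(t,m)\sm A_n$ for some $j\notin I_p\cup F$. Choose
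$q\leq p$ in $G$ which forces $\dot x_j\notin\dot A_n$ and satisfies
$t\su t^q_j$ and $m\su\ell^q_j$. Let $p'$ be the image of $p$ under the
transposition of $i$ and $j$. Then $p'$ forces $\dot x_j\in\dot A_n$,
and $(p'\res S)\cup q=q$.

We claim that $p'\cup(q\res S)$ is a condition. Its only items not in
$q$ are the literals $\mu\in\ell^p_i\sm m$, now placed at the index $j$.
These satisfy $(*)$, because the pairs at atoms outside $S$ come from
$p$, and $t\su t^q_j$. Suppose that such a $\mu$ implies $\neg\nu$,
where $\nu\in\ell^q_j$ is at a node of $S$. That node is above the node
of $\mu$, so the implication passes through a literal $\theta$ at the
gate. One of $\theta$, $\neg\theta$ is in $\ell^p_i$, and by consistency
it is $\theta$. So $\theta\in m\su\ell^q_j$ and $\theta\to\neg\nu$,
contradicting the consistency of $\ell^q_j$. This proves the claim.

By Lemma \ref{amal}, the image of $p'$ under an automorphism fixing $S$
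is compatible with $q$. It still forces $\dot x_j\in\dot A_n$, which is
a contradiction.
\qed

It follows that $X$ is Dedekind finite in $\nn$. Indeed, suppose that
$(y_n:n<\om)\in\nn$ is a one-to-one sequence in $X$, and put
$A_n=\{y_n\}$. Some $y_n$ is $x_i$ with $i\notin F$, so we get a finite
$U(t,m)$ containing $x_i$. This contradicts Lemma \ref{genlem}(c),(d).

Call a literal $g$-small iff its type is $\emb g$. The next lemma is the
point at which the finiteness of supports limits what one more union
can do.

\begin{lemma}\label{cover}
Let $S$ be a support, $h$ a word, and $\nu$ a literal. There is a finite
set $\Lambda(\nu)$ of literals such that
\begin{enumerate}
\item each member of $\Lambda(\nu)$ is $h\si$-small and implies $\nu$,
\item each $h$-small literal at a node of $S$ which implies $\nu$ also
implies a member of $\Lambda(\nu)$, and
\item if $\nu$ is $h\si$-small, then $\Lambda(\nu)=\{\nu\}$.
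\end{enumerate}
\end{lemma}
\proof
We may assume that $\nu=(s,\ep)$ is not $h\si$-small. Let $W$ be the set
of $w\in S$ such that $(w,\ep)$ is $h$-small and implies $\nu$. By (N1),
no $w\in W$ is $\geq s$. So for each $w\in W$ we have $w<s$, and
$(v,\ep)$ is a $\si$-literal whenever $w<v\leq s$.

The set $S$ is a finite union of sets $C$, each of which is either a
chain $\{w\st w\geq c\}$ or the set of members of a horizontal fan. We
treat each $C$ which meets $W$ separately.

Let $C$ be a chain. If $W\cap C$ has a largest element $w$, put
$(w,\ep)$ into $\Lambda(\nu)$. Otherwise, by (N1), $W\cap C$ consists of
balls whose ranks have a limit supremum. Let $v\in C$ be the ball of
that rank. Then $v\leq s$, so $(v,\ep)$ is a $\si$-literal implying
$\nu$, and it is implied by $(w,\ep)$ for all $w\in W\cap C$. Its type
is $u\si$, where $u$ is the union of the types of these literals. By
Lemma \ref{greedy}, $u\emb h$. So $(v,\ep)$ is $h\si$-small, and we put
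it into $\Lambda(\nu)$.

Let $C$ be a horizontal fan of a node $v$. If $W\cap C$ is finite, put
$(w,\ep)$ into $\Lambda(\nu)$ for each $w\in W\cap C$. Otherwise, by
(N3), $v\leq s$ and the type of $(v,\ep)$ is $u\si$, where $u$ is the
union of the types of the $(w,\ep)$ with $w\in W\cap C$. Again
$u\emb h$, and we put $(v,\ep)$ into $\Lambda(\nu)$.
\qed

\begin{define}
\begin{enumerate}
\item A position is a triple $(t,\ell,\ell')$, where $t$ is a string,
$\ell$ and $\ell'$ are finite consistent sets of literals, and some
$y\in[t]$ lies in $K_z$ for every atom $z$ with
$(z,1)\in\ell\cup\ell'$.
\item It is $g$-safe iff no $g$-small literal is both implied by $\ell$
and refuted by $\ell'$.
\item A set $A$ separates it iff $U(t,\ell)\su^*A$ and
$U(t,\ell')\cap A$ is finite.
\end{enumerate}
\end{define}

\begin{lemma}\label{lower}
For every word $g\in\nn$, no set in $\Ga_g^\nn$ separates a $g$-safe
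position.
\end{lemma}
\proof
Use induction on $|g|$. Suppose that $A\in\Ga_g^\nn$ separates the
$g$-safe position $(t,\ell,\ell')$, and let $y$ witness that this is a
position.

\medskip\noindent{\bf Case 1.} $g$ is empty.
Since $A$ is clopen, there is $t'$ with $t\su t'\su y$ such that $[t']$
is contained in $A$ or disjoint from it. Both $U(t',\ell)$ and
$U(t',\ell')$ are infinite by Lemma \ref{genlem}(d), a contradiction.

\medskip\noindent{\bf Case 2.} $|g|$ is a limit.
Then $A\in\Ga^\nn_{g\res\al}$ for some $\al<|g|$, and the position is
also $(g\res\al)$-safe. This contradicts the induction hypothesis.

\medskip\noindent{\bf Case 3.} $g=h\si$.
Write $A=\bigcup_nA_n$, where $(A_n:n<\om)\in\nn$ is a sequence from
$\Ga_h^\nn$. Choose $H(S,F)$ fixing a hereditarily symmetric name for
this sequence, with $S$ containing all nodes mentioned in $\ell'$. Using
Lemma \ref{cover}, put
$$\Lambda=\bigcup_{\theta\in\ell'}\Lambda(\neg\theta),\qquad
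\ell_1=\ell\cup\{\neg\mu\st\mu\in\Lambda\}.$$

Each $\mu\in\Lambda$ is $g$-small and refuted by $\ell'$. By safety it
is not implied by $\ell$. The added literals $\neg\mu$ are also
consistent with one another, since they are all implied by $\ell'$.
Hence $\ell_1$ is consistent.

For an atom $z$ we have
\begin{equation}\label{atoms}
(z,1)\in\ell_1 \mbox{ iff } (z,1)\in\ell\cup\ell'.
\end{equation}
The forward implication follows from (L3). For the converse, $(z,0)$ has
type $\si$ and so is $g$-small. Thus $(z,1)\in\ell'$ gives
$(z,0)\in\Lambda$ by clause 3 of Lemma \ref{cover}.

By (\ref{atoms}) and Lemma \ref{genlem}(d), $U(t,\ell_1)$ is infinite.
As it is contained in $U(t,\ell)$, we can choose $i\notin F$ and $n$
with $x_i\in U(t,\ell_1)\cap A_n$. Lemma \ref{contlem} gives $t'$, and a
finite set $m$ of literals at nodes of $S$, such that
$$x_i\in U(t',m)\su^*A_n.$$
Lengthening $t'$ along $x_i$, we may assume $t\su t'$. By (\ref{atoms})
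and Lemma \ref{genlem}(c), $x_i$ witnesses that $(t',m,\ell')$ is a
position. The set $A_n\su A$ separates it. We reach a contradiction by
showing that this position is $h$-safe.

Suppose that an $h$-small literal $\mu$ is implied by $m$ and implies
$\neg\theta$ for some $\theta\in\ell'$. The literals in $m$ and $\ell'$
are at nodes of $S$, and $S$ is closed upward. So by (L1), $\mu$ is at a
node of $S$ as well. By Lemma \ref{cover}, $\mu$ implies some
$\mu'\in\Lambda$. Since $m\su L_i$, we get $\mu'\in L_i$. But
$\neg\mu'\in\ell_1\su L_i$, which is impossible.

\medskip\noindent{\bf Case 4.} $g=h\de$.
The complement of $A$ is in $\Ga^\nn_{h^*\si}$ and separates
$(t,\ell',\ell)$. This position is $h^*\si$-safe, since $\mu$ is
$g$-small iff $\neg\mu$ is $g^*$-small. Apply Case 3 to $g^*=h^*\si$.
\qed

Now let $f$ be a shape and let $s$ be a root of type $f$. By Lemma
\ref{upper}, $B_s\in\Ga_g^\nn$ whenever $f\emb g$. Suppose $f\nemb g$,
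and consider the position
$$(\emp,\{(s,1)\},\{(s,0)\}).$$
By (L1), the only literal implied by $\{(s,1)\}$ and refuted by
$\{(s,0)\}$ is $(s,1)$ itself, whose type is $f$. So the position is
$g$-safe. By (\ref{trace}), $B_s$ separates it, and therefore
$B_s\notin\Ga_g^\nn$. If $f$ is high, then $B_s\su X$ is Dedekind
finite.

It remains to check preservation.

\begin{lemma}
$M$ and $\nn$ have the same alephs and cofinalities.
\end{lemma}
\proof
Let $\varphi\in\nn$ map an infinite ordinal $\al$ into the ordinals. We
find $\psi\in M$, with domain $\al\times\om$, whose range includes that
of $\varphi$. This suffices, since $|\al\times\om|=|\al|$ in $M$.

Let $H(S,F)$ fix a hereditarily symmetric name $\dot\varphi$ for
$\varphi$, and let $\Phi$ witness that $S$ is a support. Let $S_1$
consist of the members of the fans in $\Phi$ and the trunk nodes in $S$.
Then $S_1$ is countable in $M$ and contains every atom of $S$. The rest
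of $S$ is covered by finitely many chains, each consisting of all balls
$\geq$ some ball $c$.

For each $i$, the literals of $L_i$ on such a chain are implied by at
most two of them. If no $(w,1)$ on the chain is in $L_i$, use the
literal at the top ball. Otherwise let $w$ be least with $(w,1)\in L_i$.
If $w=c$, use $(c,1)$. If $w>c$, then $w$ has successor rank by Lemma
\ref{genlem}(b), and we use $(w,1)$ and $(w',0)$, where $w'$ is the
predecessor of $w$ on the chain.

So there is $p_0\in G$, with $F\su I_{p_0}$, such that for each $i\in F$
the set $\ell^{p_0}_i$ implies a literal at every node of $S\sm S_1$. We
may also assume that $p_0$ forces $\dot\varphi$ to be a function from
$\al$ into the ordinals. The core of a condition $p\leq p_0$ consists of
\begin{enumerate}
\item the pairs of $R^p$ at atoms of $S$, and
\item for each $i\in F$, the string $t^p_i$ and the literals of
$\ell^p_i$ at nodes of $S_1$.
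\end{enumerate}
The possible cores can be listed in an $\om$-sequence in $M$.

Suppose that $p,q\leq p_0$ have the same core. Apply to $p$ a
permutation of $\om$ fixing $F$ pointwise, to get $p'$ with
$I_{p'}\cap I_q=F$. Then $(p'\res S)\cup q$ is a condition. Indeed, at
an index $i\in F$ each literal of $p'\res S$ either belongs to
$\ell^q_i$ or is implied by $\ell^{p_0}_i\su\ell^q_i$. Requirement $(*)$
holds because $p'$ and $q$ have the same pairs at atoms of $S$. In the
same way $p'\cup(q\res S)$ is a condition. By Lemma \ref{amal}, $p$ and
$q$ cannot force different values for any $\dot\varphi(\xi)$.

Let $\psi(\xi,k)$ be the value forced for $\dot\varphi(\xi)$ by some
$p\leq p_0$ with the $k$th core, if there is such a value, and $0$
otherwise. Then $\psi\in M$ is as required.
\qed

The proof of Theorem \ref{thmmain} is complete.

\end{document}
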